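# Identifying the Decision Period in Dynamic Discrete Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the length of the decision period in a dynamic discrete choice model or game, which applied work fixes by assumption, is identified from snapshot data. In the models we study, players decide once, twice, or any number of times between snapshots, and the continuous time model is the case of period zero. Under a checkable condition on the exogenous demand process and a standard eigenvalue condition, the period is point identified whenever choice probabilities depend on demand at all. The result allows any number of players, any payoffs and shock distribution, and any equilibrium. In the entry game of Blevins and Kim (2024), it implies that the standard discrete time model and the continuous time model are never observationally equivalent if demand affects profits. With two demand states, the period is given by a ratio of two covariances. For almost all payoffs, we also identify an unknown offset between decision dates and snapshot dates. Finally, we give a root-$M$ consistent estimator that needs neither the timing nor a solution of the game.

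## 1 Introduction

This paper asks whether the data can tell us how often the players in a dynamic game make decisions. In *discrete time* models, such as that of Aguirregabiria and Mira (2007), the decision period is set equal to the sampling interval, so firms observed annually are assumed to decide annually. In *continuous time* models, developed by Doraszelski and Judd (2012) and Arcidiacono, Bayer, Blevins, and Ellickson (2016), henceforth ABBE, firms move one at a time at Poisson dates. Both are estimated from the same kind of data, a panel of snapshots.

The choice matters. Blevins and Kim (2024) develop a nested pseudo likelihood estimator for the continuous time model and find large biases when either model is fitted to data from the other. In one of their experiments a subsidy raises the number of firms by 5.6%, while the misspecified model predicts 20.4%. They advise choosing the timing on institutional grounds. Existing identification results also take the timing as given. In particular, Blevins (2025) identifies move arrival rates and payoffs from snapshots, but within the continuous time model. Doraszelski and Escobar (2019) give conditions under which the order of moves is unimportant when periods are short.

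The length of the period has been studied mainly in linear time series models. Christiano (1985) estimates it in parametric linear models. Mlikota (2026) characterizes identification of the latent frequency of autoregressions and points to multivariate processes as the next problem. Gong et al. (2015) and Tank, Fox, and Shojaie (2019) recover non-Gaussian vector autoregressions from subsampled data, and Hyttinen et al. (2016) recover sets of causal graphs when the sampling rate is unknown. For discrete choice, Bhuller, Brinch, and Königs (2017) document that estimated state dependence varies with the unit of time. We know of no result identifying the decision period in a dynamic discrete choice model, even for a single agent.

The goal of this paper is to provide one. The source of identification is the response to demand. A firm that decides only in January cannot react to a demand shock in June, while a firm that decides quarterly reacts to some shocks within the year and not to others. The difficulty is that the choice probabilities are unrestricted, so one period might imitate another through a different pattern of behavior. Our main result, Proposition 1, shows that under two regularity conditions this cannot happen unless behavior is completely independent of demand. Since the period is in general not identified in that case, the condition on behavior is sharp. We then recover the choice probabilities and payoffs, allow the decision dates to be unknown, and construct an estimator.

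Our starting point is that the one-step operator of a Markov process commutes with the snapshot transition matrix. This idea is due to Hansen and Scheinkman (1995) and, for sparse chains observed at random times, to Barsotti, De Castro, Espinasse, and Rochet (2014), whose least squares step we adapt. Our eigenvalue condition goes back to Phillips (1973). Commutation across two different periods yields a matrix equation resembling the star–triangle relation of statistical mechanics (Baxter, 1982). The new step is to show, by a maximum principle for traces of matrix products, that this equation has only trivial solutions.

Section 2 presents the model and an example. Section 3 contains the identification results, Section 4 the estimator, and Section 5 concludes. Proofs are in Appendix A.

## 2 Model

### 2.1 Setting

**State space.** The state $(s,x)$ consists of exogenous demand $s\in\{1,\dots,S\}$, with $S\ge2$, and an endogenous state $x$ in a finite set $\mathcal X$. Demand is an irreducible Markov jump process with known intensity matrix $Q_0=(q_{sr})$. We write $p_t(s,r)$ for the entries of $e^{tQ_0}$. Matrices on the full state space are $S\times S$ arrays of blocks, and $Q_0$ also stands for $Q_0\otimes I$.

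**Decision periods.** Snapshots are taken $\Delta$ units of time apart. The decision period $\delta$ belongs to
$$\mathcal D=\{\Delta,\ \Delta/2,\ \Delta/3,\ \dots\}\cup\{0\}.$$
If $\delta>0$, decisions are made at dates $0,\delta,2\delta,\dots$. At such a date, with demand $s$, the endogenous state moves according to a stochastic matrix $R_s=I+\delta A_s$. If $\delta=0$, it moves in continuous time with intensity matrix $A_s$, and we set $R_s=I$.

A *model* is a pair $(\delta,A)$, where $A=\operatorname{diag}(A_1,\dots,A_S)$. We write $R=I+\delta A$. We impose no other restriction on $A$. Thus choices may be multinomial, shocks may be correlated across players, and the players may move in any order within a date. We say that behavior *responds to demand* if the matrices $A_s$ are not all equal.

**Snapshots.** Until Section 3.4, a snapshot records the state just before a decision date. Define
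$$L(\delta,A)=\frac{Re^{\delta Q_0}-I}{\delta}=Ae^{\delta Q_0}+\frac{e^{\delta Q_0}-I}{\delta},\qquad g_\delta(z)=(1+\delta z)^{\Delta/\delta},$$
with the limiting values $L(0,A)=A+Q_0$ and $g_0(z)=e^{\Delta z}$. The data reveal the transition matrix between snapshots,
$$P=\Phi(\delta,A)\equiv g_\delta\big(L(\delta,A)\big).$$

**Example 1.** There are $N$ firms, and $x_i\in\{0,1\}$ indicates whether firm $i$ is active. Demand moves up or down one level at constant rates $q_1,q_2>0$, with $S\geq3$ and with $q_1\Delta$ and $q_2\Delta$ rational. Log market size $z_s$ is increasing in $s$. Flow profits and switching payoffs are
$$u_i(s,x)=x_i\Big[\theta_{RS}z_s-\theta_{RN}\ln\Big(1+\sum_{m\ne i}x_m\Big)-\theta_{FC,i}\Big],\qquad \psi_i(s,x)=-\theta_{EC}(1-x_i).$$

At each decision date a firm privately learns whether it may move, which happens with probability $\lambda\delta\le1$, where $\lambda$ is known. If it may, it draws private type I extreme value shocks and switches status with conditional choice probability (CCP) $\sigma_i(s,x)$. With hazards $h_i=\lambda\sigma_i$,
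$$R_s(x,y)=\prod_{i:\,y_i\ne x_i}\delta h_i(s,x)\prod_{i:\,y_i=x_i}\big(1-\delta h_i(s,x)\big).$$
Then $A$ is a polynomial in $(\delta,h)$, and its value at $\delta=0$ describes firms that switch one at a time at rates $h_i$. The case $\delta=0$ is the game of Blevins and Kim (2024). The case $\delta=\Delta=1/\lambda$ is the game of Aguirregabiria and Mira (2007), with period profit equal to the discounted flow. ∎

### 2.2 Bellman Optimality and CCP Representation

**Example 1 (continued).** Let $\rho>0$ be the discount rate, and let $W_i$ be the value of firm $i$ just after a decision date. Its expected instantaneous payoff per move opportunity is
$$E_i=\sigma_i\psi_i+\gamma_E-\sigma_i\ln\sigma_i-(1-\sigma_i)\ln(1-\sigma_i),$$
where $\gamma_E$ is Euler's constant. For $\delta>0$,
$$W_i=\int_0^\delta e^{t(Q_0-\rho I)}u_i\,dt+e^{\delta(Q_0-\rho I)}(RW_i+\delta\lambda E_i).$$
Rearranging gives
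$$(\rho I-Q_0)W_i=u_i+\Gamma_\delta(AW_i+\lambda E_i),\qquad \Gamma_\delta=\Big(\frac1\delta\int_0^\delta e^{t(\rho I-Q_0)}dt\Big)^{-1}.\tag{1}$$
With $\Gamma_0=I$, this is also the value equation of ABBE. A Markov perfect equilibrium is a solution of (1) and
$$\ln\frac{\sigma_i(s,x)}{1-\sigma_i(s,x)}=\psi_i(s,x)+\sum_{y_{-i}}R^{-i}_s(x,y_{-i})\big[W_i(s,1-x_i,y_{-i})-W_i(s,x_i,y_{-i})\big].\tag{2}$$
Here $R^{-i}_s(x,\cdot)$ is the distribution of the rivals' states after the date. It is a point mass at $x_{-i}$ when $\delta=0$. ∎

## 3 Identification

### 3.1 Assumptions

The first assumption concerns demand alone. For $\delta<T$ in $\mathcal D$ and a function $f$ of demand, let
$$(Df)(s,r)=\sum_{v\ne s}w_{sr}(v)\big(f(v)-f(s)\big),\qquad w_{sr}(v)=\frac{p_\delta(s,v)}{\delta}\,\frac{p_{T-\delta}(v,r)}{p_T(s,r)},\tag{3}$$
where $p_\delta(s,v)/\delta$ means $q_{sv}$ if $\delta=0$. This is the expected rate of change of $f$ over the first $\delta$ units of time, given that demand goes from $s$ to $r$ in time $T$.

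**Assumption 1 (Nonadditive demand).** For all $\delta<T$ in $\mathcal D$, $(Df)(s,r)$ is the sum of a function of $s$ and a function of $r$ only if $f$ is constant.

For each pair of periods this is a rank condition on a known matrix. The next lemma verifies it for all pairs at once in a class that includes Example 1.

**Lemma 1.** *Let $Q_0$ be a birth–death chain whose exit rate $-q_{ss}$ is not the same in all states. Then Assumption 1 holds for all $\Delta$ outside a countable set. It holds whenever $\Delta Q_0$ has rational entries.*

**Assumption 2 (Nonresonance).** $P$ is nonsingular, and $g_\delta$ is one-to-one on the eigenvalues of $L(\delta,A)$.

Assumption 2 holds if $P$ has distinct nonzero eigenvalues, which is a property of the data. For $\delta=\Delta$ it requires only that $P$ be nonsingular. We impose it on the true model, and not on the alternatives.

### 3.2 The Decision Period

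**Proposition 1.** *Let $(\delta,A)$ satisfy Assumption 2. Suppose that a model $(\tilde\delta,\tilde A)$ with $\tilde\delta\ne\delta$ generates the same $P$. Then:*

*(a) the characteristic polynomials of $A_s$ and $\tilde A_s$ do not depend on $s$;*

*(b) under Assumption 1, the matrices $A_s$ and $\tilde A_s$ themselves do not depend on $s$.*

*Hence, under Assumptions 1 and 2, the decision period is identified whenever behavior responds to demand.*

Part (a) applies to every irreducible demand process. It identifies the period as soon as demand affects a speed of adjustment, that is, an eigenvalue of $A_s$.

The response to demand is necessary. If $A_s=A_1$ for all $s$, then $P=e^{\Delta Q_0}\otimes g_\delta(A_1)$. The model with period $\Delta$ and $\tilde R_s=g_\delta(A_1)$ then fits equally well. So for $\delta<\Delta$, under Assumptions 1 and 2, the period is identified *if and only if* behavior responds to demand.

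Assumption 2 cannot be dropped either. Let $S=2$, and let a binary $x$ switch with probability $(1-r_s)/2$, where $r=c\,(p_\delta(2,2),-p_\delta(1,1))$. On functions $f(s)(-1)^x$, the matrix $Re^{\delta Q_0}$ acts as $\operatorname{diag}(r)e^{\delta Q_0}$. This has trace zero and negative determinant, so its square is a positive multiple of $I$. Suitable small constants $c$ therefore give the same $P$ for $\delta=\Delta/2$ and $\delta=\Delta/4$.

In the entry game the conditions can be checked from primitives.

**Proposition 2.** *In Example 1, let $\theta_{RS}\ne0$. For all values of the other parameters and in every equilibrium:*

*(a) behavior responds to demand, so the period is identified whenever Assumption 2 holds;*

*(b) games with $\delta=\Delta$ and games with $\delta=0$ never generate the same $P$;*

*(c) if $\delta=0$ and $N\lambda\Delta<2\pi$, no model with a positive period generates the same $P$.*

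Parts (b) and (c) need no eigenvalue assumption. Part (c) covers the five-firm design of Blevins and Kim (2024), in which $\lambda=\Delta=1$.

For some demand processes, the period has a closed form.

**Proposition 3.** *Suppose that $Q_0=q(\mathbf 1\pi^\top-I)$ for a probability vector $\pi$, as is always true when $S=2$. Let $s_0\sim\pi$, let $\Pr(x_0\mid s_0)>0$ for all states, and define $Y=1\{x_\Delta=x_0\}/\Pr(x_0\mid s_0)$. Then, in every model and for every function $f$,*
$$\operatorname{Cov}\big(Y,f(s_\Delta)\big)=e^{-q\delta}\operatorname{Cov}\big(Y,f(s_0)\big).$$

The variable $Y$ is a weighted indicator that market structure did not change. If it is correlated with initial demand, the ratio of the two covariances is the autocorrelation of demand over one decision period. The ratio equals one exactly when time is continuous. Neither assumption of Section 3.1 is needed.

### 3.3 Choice Probabilities and Payoffs

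Given $\delta$, recovering $A$ appears to require a matrix root or logarithm of $P$. We use instead the equation
$$P\,L(\delta,\tilde A)=L(\delta,\tilde A)\,P,\tag{4}$$
which is linear in $\tilde A$.

**Assumption 3 (No common symmetry).** The only matrix $G$ with $G\mathbf 1=0$ that commutes with every $A_s$ is $G=0$.

**Proposition 4.** *Under Assumption 2, the block diagonal solutions of (4) with zero row sums are exactly $\tilde A_s=A_s+R_sG$, where $G\mathbf 1=0$ and $G$ commutes with every $A_s$. Under Assumption 3, the only such solution is $A$.*

Assumption 3 is thus the rank condition for (4), and it can be checked from $P$ and $\delta$. We show in Appendix A.6 that it holds for almost all hazards. In symmetric equilibria it requires that $x$ not record the firms' labels.

**Example 1 (continued).** The hazards are $h_i(s,x)=\sum_{y:\,y_i\ne x_i}A_s(x,y)$. Given $(\delta,h)$, equation (1) makes $W_i$ affine in $\theta$. Equation (2) then becomes a linear system, as in Hotz and Miller (1993):
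$$\ln\frac{\sigma}{1-\sigma}=Z(\delta,h)\,\theta+Z_0(\delta,h).\tag{5}$$
So $\theta$ is identified if $Z(\delta,h)$ has full column rank. This is the same condition that is needed when the period is known. ∎

### 3.4 Unknown Decision Dates

A census need not be taken on a decision date. Suppose that decisions are made at dates $\varphi,\varphi+\delta,\dots$, where $\varphi\in[0,\delta]$ is unknown. The value $\varphi=\delta$ means that the snapshot is taken just after a decision. Then
$$P=e^{\varphi Q_0}\,\Phi(\delta,A)\,e^{-\varphi Q_0}.$$
For this larger family we prove a generic result.

**Proposition 5.** *Let $Q_0$ be any birth–death chain, let $A$ be built from hazards $h$ as in Example 1, and fix $(\delta,\varphi)$. For almost all $h$, no other triple $(\tilde\delta,\tilde\varphi,\tilde A)$ generates the same $P$. For almost all payoff vectors $(u_i(s,x),\psi_i(s,x))_{i,s,x}$, this is true in every equilibrium.*

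## 4 The Estimator

### 4.1 Algorithm

We return to $\varphi=0$. We observe two consecutive snapshots in each of $M$ independent markets, and the initial state has a fixed distribution with full support. The frequency estimator $\hat P$ satisfies $\sqrt M\operatorname{vec}(\hat P-P)\to_d \mathrm N(0,\Omega)$.

Let $\mathcal P$ be the compact set of models in which the entries of $A$ are bounded in absolute value by a given constant. Let $\mathcal D_M=\{0\}\cup\{\Delta/n:n\le M\}$, and choose penalties $\kappa_M\ge0$ with $\kappa_M\to0$.

1. For each $\delta\in\mathcal D_M$, solve (4) by least squares, with $\hat P$ in place of $P$, over block diagonal matrices with zero row sums. Call the solution $\bar A(\delta)$. Let $\hat A(\delta)$ be its Euclidean projection on the polytope $\{A:(\delta,A)\in\mathcal P\}$.
2. Choose $\hat\delta\in\mathcal D_M$ to minimize $\|\hat P-\Phi(\delta,\hat A(\delta))\|+\kappa_M1\{\delta>0\}$.
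3. Report $\hat\delta$ and $\bar A(\hat\delta)$. In Example 1, compute the implied hazards and obtain $\hat\theta$ from (5) by least squares.

### 4.2 Large Sample Properties

**Proposition 6.** *Let $(\delta,A)\in\mathcal P$ satisfy Assumptions 1–3, and let behavior respond to demand.*

*(a) If the data come from $(\delta,A)$ and $\sqrt M\kappa_M\to\infty$, then $\Pr(\hat\delta=\delta)\to1$ and*
$$\sqrt M\operatorname{vec}\big(\bar A(\hat\delta)-A\big)\to_d\mathrm N(0,J\Omega J^\top),$$
*where $J$ is the derivative at $P$ of the least squares map in Step 1. In Example 1, $\hat\theta$ is root-$M$ consistent and asymptotically normal if $Z(\delta,h)$ has full column rank.*

*(b) If the data come from models $(\delta_M,A^M)\in\mathcal P$ converging to $(\delta,A)$, then*
$$|\hat\delta-\delta_M|+\|\bar A(\hat\delta)-A^M\|=O_p(M^{-1/2}+\kappa_M).$$

By part (a), any estimator designed for a known period, including a nested pseudo likelihood estimator, keeps its limit distribution when it is run at $\hat\delta$. Like other post-selection results, that statement is pointwise. Part (b) covers periods that shrink with the sample. With $\kappa_M=0$ it gives the parametric rate even at the boundary between discrete and continuous time.

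## 5 Conclusion

This paper showed that the decision period of a dynamic discrete game can be estimated along with its payoffs. Under our regularity conditions, any dependence of behavior on demand identifies the period, and so separates discrete from continuous time. The choice probabilities then solve a linear system.

We assumed that the state is fully observed, that behavior is stationary, and that decision dates are either Poisson or lie on a grid common to all players and markets. Staggered calendars and unobserved heterogeneity remain open, as does the finite sample performance of the estimator.

## Appendix A Proofs

We write $L=L(\delta,A)$ and $[X,Y]=XY-YX$. We use the following fact throughout: under Assumption 2, *$L$ is a polynomial in $P$*. Indeed, $g_\delta$ is one-to-one on the spectrum of $L$, and its derivative does not vanish there because $P$ is nonsingular. It therefore has a holomorphic local inverse near the spectrum of $P$, and the functional calculus gives $L=g_\delta^{-1}(P)$.

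### A.1 Proof of Lemma 1

Fix $\delta<T$ in $\mathcal D$ and put $\alpha=\delta/T$. Choose time units so that $T=1$, and replace $Q_0$ by $zQ_0$ with $z>0$. The case of interest is $z=1$. Let $k_s=-q_{ss}$. As $z\to0$,
$$p_t(s,s)=1-ztk_s+O(z^2),\qquad p_t(s,r)=ztq_{sr}\big(1-\tfrac12zt(k_s+k_r)+O(z^2)\big)\quad\text{if }|s-r|=1,$$
$$p_t(s-1,s+1)=\tfrac12z^2t^2q_{s-1,s}\,q_{s,s+1}\big(1+O(z)\big),$$
and in general $p_t(s,r)=O(z^{|s-r|})$.

Write $d_{sr}=(Df)(s,r)$ and $\nabla_s=f(s+1)-f(s)$. Substituting in (3), for $\alpha=0$ as well as $\alpha>0$, gives $d_{ss}=O(z^2)$ and
$$d_{sr}=\big(1+\tfrac12z(1-\alpha)(k_s-k_r)\big)\big(f(r)-f(s)\big)+O(z^2)\quad\text{if }|s-r|=1,$$
$$d_{s-1,s+1}=(2-\alpha)\nabla_{s-1}+\alpha\nabla_s+O(z).$$

Choose $j$ with $k_j\ne k_{j+1}$. If $Df$ is additive, the following $S-1$ linear forms in $(\nabla_1,\dots,\nabla_{S-1})$ vanish:
$$d_{s-1,s+1}+d_{ss}-d_{s-1,s}-d_{s,s+1}=(1-\alpha)(\nabla_{s-1}-\nabla_s)+O(z),\qquad 1<s<S,$$
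$$d_{j,j+1}+d_{j+1,j}-d_{jj}-d_{j+1,j+1}=z(1-\alpha)(k_j-k_{j+1})\nabla_j+O(z^2).$$
Their determinant is analytic in $z>0$ and equals $\pm(1-\alpha)^{S-1}(k_j-k_{j+1})z+O(z^2)$. Its zeros are therefore isolated. Changing $\Delta$ rescales $z$, and there are countably many pairs of periods. This proves the first claim.

Now let $\Delta Q_0$ be rational. A birth–death matrix is diagonalizable, and here its eigenvalues and spectral projections are algebraic. Clear the denominators $p_1(s,r)$ in the determinant, and divide by a power of $z$ if $\alpha=0$. The result has the form $\sum_lc_le^{\mu_lz}$, where the $\mu_l$ are distinct algebraic numbers and the $c_l$ are algebraic and not all zero. By the Lindemann–Weierstrass theorem (Baker, 1975, Theorem 1.4), the exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers. So the sum is nonzero at $z=1$. ∎

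### A.2 Proof of Proposition 1

The matrix $L(\tilde\delta,\tilde A)$ commutes with $P$, and hence with $L$. Since $P$ is nonsingular, all $R_s$ and $\tilde R_s$ are nonsingular. We use only these facts, which are symmetric in the two models. So we may relabel the model with the shorter period as $(\delta,A)$. Let $T>\delta$ be the longer period, and let $C=\operatorname{diag}(C_1,\dots,C_S)$ contain its stochastic matrices. Then $L$ commutes with $Ce^{TQ_0}$.

*Step 1. The commutation relation in blocks.* Using the weights in (3), define
$$D_{sr}=\sum_{v\ne s}w_{sr}(v)(C_v-C_s),\qquad B_{sr}=C_s+\delta D_{sr}.$$
We claim that, for all $s$ and $r$,
$$R_sB_{sr}=C_sR_r\qquad\text{and}\qquad R_sD_{sr}=C_sA_r-A_sC_s.\tag{6}$$

If $\delta>0$, then
$$B_{sr}=\sum_v\frac{p_\delta(s,v)\,p_{T-\delta}(v,r)}{p_T(s,r)}\,C_v,\tag{7}$$
which is an average with strictly positive weights. Commutation gives $Re^{\delta Q_0}Ce^{(T-\delta)Q_0}=Ce^{TQ_0}R$. Its $(s,r)$ block is the first identity in (6). Subtracting $R_sC_s$ and dividing by $\delta$ gives the second.

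If $\delta=0$, the first identity is trivial. Commutation gives $[Q_0,C]e^{TQ_0}=Ce^{TQ_0}A-ACe^{TQ_0}$, and its $(s,r)$ block is the second.

*Step 2. A maximum principle for traces.* Fix $k\ge1$ and let
$$F(s_1,\dots,s_k)=\operatorname{tr}(C_{s_1}\cdots C_{s_k}),$$
with the convention $s_{k+1}=s_1$. We show that $F$ is constant.

If $\delta>0$, then (6) gives
$$B_{s_1s_2}B_{s_2s_3}\cdots B_{s_ks_1}=R_{s_1}^{-1}C_{s_1}\cdots C_{s_k}R_{s_1}.$$
Take traces and expand the left side using (7). This expresses $F(s_1,\dots,s_k)$ as an average of all values of $F$, with strictly positive weights. Evaluating at a maximizer shows that $F$ is constant.

If $\delta=0$, then $D_{sr}=C_sA_r-A_sC_s$, so the following sum telescopes around the cycle:
$$\sum_{j=1}^k\operatorname{tr}\big(C_{s_1}\cdots C_{s_{j-1}}D_{s_js_{j+1}}C_{s_{j+1}}\cdots C_{s_k}\big)=0.$$
By the definition of $D_{sr}$, this says that
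$$\sum_j\sum_{v\ne s_j}w_{s_js_{j+1}}(v)\big[F(s_1,\dots,s_{j-1},v,s_{j+1},\dots,s_k)-F(s_1,\dots,s_k)\big]=0.$$
The weights are nonnegative, and they are positive when $q_{s_jv}>0$. So changing one coordinate of a maximizer along a possible demand transition gives another maximizer. By irreducibility, $F$ is constant.

*Step 3. The differences are nilpotent.* Let $\mathcal A$ be the algebra generated by $I$ and the $C_s$. Let $\mathcal J$ be its two-sided ideal generated by the differences $C_s-C_r$. By Step 2, every element of $\mathcal J$ has trace zero. This applies to all powers of an element, so every element is nilpotent. An algebra of nilpotent matrices can be put in strictly triangular form (Levitzki's theorem; see Radjavi and Rosenthal, 2000, Chapter 2). Hence $\mathcal J^m=0$ for some $m$.

We have $D_{sr}\in\mathcal J$. The matrix $B_{s1}=R_s^{-1}C_sR_1$ belongs to $\mathcal A$ and is nonsingular, so its inverse belongs to $\mathcal A$ by the Cayley–Hamilton theorem. Define $N_r=R_1^{-1}(A_r-A_1)$. By (6),
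$$D_{sr}-D_{s1}=R_s^{-1}C_s(A_r-A_1)=B_{s1}N_r.\tag{8}$$
Therefore $N_r\in\mathcal J$.

*Step 4. Proof of (b).* Since $B_{s1}-B_{11}\in\mathcal J$, equation (8) gives
$$D_{sr}-D_{s1}-D_{1r}+D_{11}=(B_{s1}-B_{11})N_r\in\mathcal J^2.$$
Let $\xi$ be any linear functional on matrices that vanishes on $\mathcal J^2$, and put $f(v)=\xi(C_v)$. Then $(Df)(s,r)=\xi(D_{sr})$ is additive, so $f$ is constant by Assumption 1. Since $\xi$ was arbitrary, $C_s-C_r\in\mathcal J^2$ for all $s$ and $r$. Thus $\mathcal J=\mathcal J^2$, and Step 3 gives $\mathcal J=0$. It follows that $C_s=C_1$ and $N_s=0$ for all $s$, which is (b).

*Step 5. Proof of (a).* By Step 2, $\operatorname{tr}C_s^k$ does not depend on $s$ for any $k$. This proves the claim for the model with the longer period.

For the other model, define $\partial X=R_1^{-1}[X,A_1]$. Using (6) and $R_s=R_1(I+\delta N_s)$,
$$\partial C_s=(I+\delta N_s)D_{s1}+N_sC_s\in\mathcal J.$$
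From $XA_1=A_1X+R_1\partial X$ and $XR_1=R_1(X+\delta\,\partial X)$, we obtain
$$\partial(XY)=(\partial X)Y+X\,\partial Y+\delta\,(\partial X)(\partial Y).$$
By induction, $\partial\mathcal A\subseteq\mathcal J$ and $\partial(\mathcal J^k)\subseteq\mathcal J^k$.

Let $V_k=\{y:\mathcal J^ky=0\}$. These subspaces increase from $V_0=\{0\}$ to the whole space. For $X\in\mathcal J^k$ and $y\in V_k$,
$$XA_1y=A_1Xy+R_1(\partial X)y=0.$$
So $V_k$ is invariant under $A_1$, and hence under $R_1$. Moreover, $A_s-A_1=R_1N_s$ maps $V_k$ into $V_{k-1}$. All the $A_s$ therefore induce the same map on each quotient $V_k/V_{k-1}$, and they have the same characteristic polynomial. ∎

### A.3 Proof of Proposition 2

Assumption 1 holds by Lemma 1.

(a) Suppose that $A_s$ does not depend on $s$. Then neither do $\sigma_i$, $E_i$, and $R^{-i}_s$. Since $Q_0$ is diagonalizable and $z_s$ is not constant, $Q_0$ has a left eigenvector $\mu$ with eigenvalue $q<0$ such that $\sum_s\mu_sz_s\neq0$. It satisfies $\sum_s\mu_s=0$.

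Put $w(x)=\sum_s\mu_sW_i(s,x)$. Applying $\mu$ to (1) and (2) gives, for all $x$,
$$(\rho-q)w=c\,x_i+\gamma A_1w,\qquad \sum_{y_{-i}}R^{-i}(x,y_{-i})\big[w(1,y_{-i})-w(0,y_{-i})\big]=0.\tag{9}$$
Here $c=\theta_{RS}\sum_s\mu_sz_s\ne0$, and $\gamma>0$ is the eigenvalue of $\Gamma_\delta$ for $\mu$.

By the second equation, firm $i$'s own moves contribute nothing to $A_1w$. On $\{x_i=0\}$ the first equation therefore reads
$$(\rho-q)\,w(0,\cdot)=\gamma A^{-i}w(0,\cdot),$$
where $A^{-i}$ is the intensity matrix of the rivals with $x_i$ held at zero. An intensity matrix has no positive eigenvalue, so $w(0,\cdot)=0$.

If $\delta=0$, the second equation in (9) now gives $w=0$, contradicting $c\ne0$. If $\delta>0$, it gives $R_1w=0$, so $A_1w=-w/\delta$. Then $(\rho-q+\gamma/\delta)w=c\,x_i$. Thus $w(1,\cdot)$ is a nonzero constant, which contradicts the second equation.

(b) A common $P$ would be a matrix exponential, and hence nonsingular. The model with $\delta=\Delta$ would then satisfy Assumption 2. This contradicts (a) and Proposition 1.

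(c) Use the inner product given by the stationary distribution of demand times the uniform distribution on $\mathcal X$. Then $Q_0$ is self-adjoint, and the skew-adjoint part of $L$ has blocks $(A_s-A_s^\top)/2$. Each row and column of these blocks has at most $N$ nonzero entries, each at most $\lambda/2$ in absolute value. So every eigenvalue of $L$ has imaginary part at most $N\lambda/2<\pi/\Delta$ in absolute value. Assumption 2 follows, and (a) applies. ∎

### A.4 Proof of Proposition 3

Let $H(s,r)$ be the trace of the $(s,r)$ block of $P$. Then $\mathrm E[Y1\{s_0=s,s_\Delta=r\}]=\pi_sH(s,r)$. With $\Pi=\mathbf 1\pi^\top$, it follows that
$$c_\Delta(s)\equiv\operatorname{Cov}(Y,1\{s_\Delta=s\})=[\Pi H(I-\Pi)]_{ss},$$
$$c_0(s)\equiv\operatorname{Cov}(Y,1\{s_0=s\})=[(I-\Pi)H\Pi]_{ss}.$$

If $\delta=\Delta/n$, put $K=(e^{\delta Q_0}R)^{n-1}e^{\delta Q_0}$. Then $P=RK$ and $e^{\delta Q_0}Pe^{-\delta Q_0}=KR$. The diagonal blocks of these two matrices have equal traces. So $e^{\delta Q_0}He^{-\delta Q_0}$ and $H$ have the same diagonal. Since $e^{tQ_0}=\Pi+e^{-qt}(I-\Pi)$, this says that
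$$(e^{q\delta}-1)c_\Delta(s)+(e^{-q\delta}-1)c_0(s)=0,$$
which is $c_\Delta=e^{-q\delta}c_0$.

If $\delta=0$, then $[Q_0,P]=-[A,P]$ has diagonal blocks of trace zero. So $0=[Q_0,H]_{ss}=q\big(c_\Delta(s)-c_0(s)\big)$. The result for general $f$ follows by linearity. ∎

### A.5 Proof of Proposition 4

A matrix commutes with $P$ if and only if it commutes with $L$. With $H=\tilde A-A$, equation (4) is therefore equivalent to $[L,He^{\delta Q_0}]=0$.

If $\delta>0$, this reads $Re^{\delta Q_0}H=He^{\delta Q_0}R$, that is, $R_sH_r=H_sR_r$ for all $s$ and $r$. Equivalently, $R_s^{-1}H_s=H_rR_r^{-1}$ is a single matrix $G$. This says that $H_s=R_sG=GR_s$.

If $\delta=0$, the off-diagonal blocks give $q_{sr}(H_r-H_s)=0$, so all $H_s$ equal a single matrix $G$. The diagonal blocks give $[A_s,G]=0$.

In both cases, $H_s\mathbf 1=0$ if and only if $G\mathbf 1=0$. ∎

### A.6 Proof of Proposition 5

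The matrix $Q_0$ has distinct real eigenvalues $\nu_0=0>\nu_1>\cdots$. Let $e_0=\mathbf 1,e_1,\dots$ be its eigenvectors, orthonormal under the stationary distribution. For $\mathcal I\subseteq\{1,\dots,N\}$, let $\chi_{\mathcal I}(x)=\prod_{i\in \mathcal I}(-1)^{x_i}$. These functions are orthonormal under the uniform distribution. We allow $h$ to be complex.

*Step 1. Generic conditions.* Let $h^0$ be the point with $h_i\equiv2^i\varepsilon$. At $h^0$, the matrix $P$ has eigenvectors $e_k\otimes\chi_{\mathcal I}$ and eigenvalues
$$e^{\Delta\nu_k}\prod_{i\in \mathcal I}g_\delta(-2^{i+1}\varepsilon).$$
These are distinct and nonzero for small $\varepsilon>0$. Let $\mathcal U$ be the set of complex $h$ at which $P$ has distinct nonzero eigenvalues. It is the complement of the zero set of a nonzero entire function. So it is connected, and it contains almost every real $h$.

Clearly $\tau_s=\operatorname{tr}A_s$ depends on $s$ for almost every $h$.

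Assumption 3 is a polynomial rank condition, so it holds almost everywhere if it holds at one point. Take $A_1$ as at $h^0$. Let $A_2$ have a single nonzero hazard, at $x=0$. A matrix $G$ that commutes with $A_1$ is diagonal in the $\chi_{\mathcal I}$, so $G(x,y)$ depends only on $x-y$ modulo 2. If $G$ also commutes with $A_2$, it preserves the range of $A_2$, which is spanned by the indicator of $x=0$. Then $G$ is a multiple of $I$, and $G\mathbf 1=0$ gives $G=0$.

We now restrict attention to $h$ satisfying these three conditions.

*Step 2. The offset is determined by the period.* Suppose that $(\tilde\delta,\tilde\varphi,\tilde A)$ generates the same $P$. Put $\tilde L=L(\tilde\delta,\tilde A)$, $t^*=\varphi-\tilde\varphi$, and $L_t=e^{tQ_0}Le^{-tQ_0}$. Then
$$g_{\tilde\delta}(\tilde L)=g_\delta(L_{t^*}),\tag{10}$$
and so $\tilde L$ commutes with $L_{t^*}$.

Define $\eta(t)=\sum_s\tau_s\operatorname{tr}(L_t)_{ss}$. Let $\tau_{kl}=\tau_{lk}$ be the entries of $\operatorname{diag}(\tau)$ in the basis $(e_k)$. Up to a constant,
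$$\eta(t)=\sum_{k,l}\tau_{kl}^2\,e^{\delta(\nu_k+\nu_l)/2}\cosh\big((t-\delta/2)(\nu_k-\nu_l)\big).$$
Since $\tau$ is not constant, some $\tau_{kl}$ with $k\ne l$ is nonzero. Thus $\eta$ is strictly convex and symmetric about $\delta/2$.

If $\tilde\delta>0$, commutation gives $L_{t^*}\tilde R=\tilde RL_{t^*+\tilde\delta}$. The corresponding diagonal blocks are then similar, so $\eta(t^*)=\eta(t^*+\tilde\delta)$. If $\tilde\delta=0$, it gives $[Q_0,L_{t^*}]=-[\tilde A,L_{t^*}]$, so $\eta'(t^*)=0$. In both cases,
$$t^*=(\delta-\tilde\delta)/2.$$

If $\tilde\delta=\delta$, then $\tilde\varphi=\varphi$, and $\tilde A=A$ by Proposition 4. It remains to exclude each of the countably many $\tilde\delta\ne\delta$ for almost all $h$.

*Step 3. Analytic continuation.* Fix $\tilde\delta\neq\delta$, and suppose that the set of $h$ admitting such an alternative is not null. For $h\in\mathcal U$, a solution $\tilde L$ of (10) has the same eigenvectors as $g_\delta(L_{t^*})$, and its eigenvalues are preimages under $g_{\tilde\delta}$. The solutions therefore form countably many holomorphic local branches, each of which continues along every path in $\mathcal U$.

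Consider the complex affine space of matrices $L(\tilde\delta,\tilde A)$ with $\tilde A$ block diagonal and $\tilde A\mathbf 1=0$. Some local branch lies in this space on a real set of positive measure, and hence identically. Continuing it to $h^0$, we obtain a holomorphic solution $\tilde A(h)$ of (10) near $h^0$. Along it, $[L_{t^*},\tilde L]=0$.

*Step 4. A contradiction at $h^0$.* At $h^0$, $\tilde L$ is diagonal in the basis $e_k\otimes\chi_{\mathcal I}$, and so is $\tilde A$. Thus $\tilde A$ commutes with $Q_0$, and $\tilde A_s$ does not depend on $s$. Let $a=-4\varepsilon$ and $\tilde a$ be the eigenvalues of $A_s$ and $\tilde A_s$ for $\chi_{\{1\}}$. By (10), $g_{\tilde\delta}(\tilde a)=g_\delta(a)$.

Put $\nu=\nu_1$ and $m=(e^{\delta\nu}-1)/\delta$, with $m=\nu$ if $\delta=0$. On the vectors
$$e_0\otimes\chi_\emptyset,\qquad e_1\otimes\chi_\emptyset,\qquad e_0\otimes\chi_{\{1\}},\qquad e_1\otimes\chi_{\{1\}},$$
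the eigenvalues of $L_{t^*}$ are $0$, $m$, $a$, and $\ell=a(1+\delta m)+m$. Define $\tilde m$ and $\tilde\ell$ in the same way for $\tilde L$.

Perturb $h_1(s,x)$ in the direction $e_1(s)1\{x_1=0\}$, and denote derivatives by a dot. Consider the two matrix entries with row and column
$$(e_0\otimes\chi_\emptyset,\ e_1\otimes\chi_{\{1\}})\qquad\text{and}\qquad(e_1\otimes\chi_\emptyset,\ e_0\otimes\chi_{\{1\}}).$$
Since $A\chi_{\{1\}}=-2h_1\chi_{\{1\}}$, both of these entries of $\dot A$ equal $-1$. The two entries of $\dot{\tilde A}$ have a common value $c$, because $\dot{\tilde A}$ is block diagonal. Also,
$$\dot L_{t^*}=e^{t^*Q_0}\dot Ae^{(t^*+\tilde\delta)Q_0},\qquad \dot{\tilde L}=\dot{\tilde A}e^{\tilde\delta Q_0}.$$
The same two entries of $[\dot L_{t^*},\tilde L]+[L_{t^*},\dot{\tilde L}]=0$ therefore give
$$-e^{t^*\nu}\tilde\ell=c\,\ell,\qquad -e^{t^*\nu}(\tilde a-\tilde m)=c\,(a-m).$$

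Eliminating $c$ gives $\tilde\ell(a-m)=\ell(\tilde a-\tilde m)$. After expansion, this is
$$\tilde a\Big(b(\tilde\delta)-a\,\frac{\tilde\delta\tilde m-\delta m}{m\tilde m}\Big)=a\,b(\delta),\qquad b(\delta)=\delta\coth(\delta\nu/2),\quad b(0)=2/\nu.$$
So $\tilde a=a\,b(\delta)/b(\tilde\delta)+O(a^2)$, with constants that depend only on $\delta$, $\tilde\delta$, and $\nu$. In particular $\tilde a=O(a)$, and then $g_{\tilde\delta}(\tilde a)=g_\delta(a)$ implies $\tilde a=a+O(a^2)$. The function $b$ is strictly monotone on $[0,\infty)$, so these two expansions are incompatible for small $\varepsilon$.

*Step 5. Payoffs.* Given hazards $h$ with values in $(0,\lambda)$ and any values $W$, equation (2) determines $\psi$, and then (1) determines $u$. This is a smooth map $(h,W)\mapsto(\psi,u)$ between spaces of equal dimension, and every equilibrium arises in this way. Such a map sends null sets to null sets. So the payoffs that have an equilibrium with exceptional hazards form a null set. ∎

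### A.7 Proof of Proposition 6

Near $\delta=0$ we can write
$$\Phi(\delta,A)=\exp\big(\Delta\,\delta^{-1}\log(I+\delta L)\big),$$
which is analytic in real $\delta$ and $A$. In particular, $\Phi$ is continuous on $\mathcal P$. By Propositions 1 and 4, $(\delta,A)$ is the only point of $\mathcal P$ that $\Phi$ maps to $P$.

By Proposition 4, the regression in Step 1 has full column rank at $(P,\delta)$. Its solution is therefore a smooth function of the transition matrix and the period near that point. It returns the true $A$ at the transition matrix and period of any nearby model.

(a) The delta method gives the stated limit distribution for $\bar A(\delta)$. Projection on a convex set containing $A$ does not increase the error. Hence $\|\hat P-\Phi(\delta,\hat A(\delta))\|=O_p(M^{-1/2})$.

If $\delta>0$, it is an isolated point of $\mathcal D$. By compactness, the distance from $P$ to all models in $\mathcal P$ with other periods is positive. Since $\kappa_M\to0$, we get $\Pr(\hat\delta=\delta)\to1$.

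If $\delta=0$, the criterion is $O_p(M^{-1/2})$ at zero and at least $\kappa_M$ elsewhere. Again $\Pr(\hat\delta=\delta)\to1$.

Finally, $\hat\theta$ is a smooth function of $\bar A(\delta)$ on this event, so the delta method applies to it as well.

(b) If $\delta>0$, then $\delta_M=\delta$ eventually, and the argument for (a) applies. Let $\delta=0$. Expanding the logarithm,
$$\delta^{-1}\log(I+\delta L)=Q_0+A+\tfrac\delta2\big([A,Q_0]-A^2\big)+O(\delta^2).$$
The differential of this expression at $(0,A)$ is
$$(\dot\delta,\dot A)\mapsto\dot A+\tfrac12\dot\delta\big([A,Q_0]-A^2\big).$$
Its off-diagonal blocks are $\tfrac12\dot\delta\,q_{sr}(A_s-A_r)$. Because behavior responds to demand and $Q_0$ is irreducible, the differential is injective.

The differential of the matrix exponential is nonsingular at any matrix with no two eigenvalues differing by a nonzero multiple of $2\pi i$. By Assumption 2, this applies to $\Delta L$. Hence $\Phi$ has an injective differential at $(0,A)$, and it is bi-Lipschitz on a neighborhood of that point.

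Let $P_M=\Phi(\delta_M,A^M)$, so that $\hat P-P_M=O_p(M^{-1/2})$. Let $\delta_M^\circ=\delta_M$ if $\delta_M\in\mathcal D_M$, and let $\delta_M^\circ=0$ otherwise. Then $|\delta_M^\circ-\delta_M|\le\Delta/M$ and $(\delta_M^\circ,A^M)\in\mathcal P$. By smoothness of the least squares map, $\hat A(\delta_M^\circ)-A^M=O_p(M^{-1/2})$. Comparing the criterion at $\hat\delta$ and at $\delta_M^\circ$ gives
$$\|\Phi(\hat\delta,\hat A(\hat\delta))-P_M\|=O_p(M^{-1/2}+\kappa_M).$$
By compactness and identification, $(\hat\delta,\hat A(\hat\delta))\to_p(0,A)$. The bi-Lipschitz bound then gives the stated rate for $\hat\delta$. Smoothness of the least squares map gives the same rate for $\bar A(\hat\delta)$. ∎
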